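\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\DeclareMathOperator{\vol}{vol}

\title{Kodaira dimension and zeros of multivalued one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A theorem of Popa and Schnell says that a projective $n$-fold with $k$
pointwise independent holomorphic one-forms has Kodaira dimension at most
$n-k$. We prove the same bound for multivalued logarithmic one-forms. It holds
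more generally whenever the logarithmic tangent bundle acquires a nef quotient
of rank $k$ on a ramified cover. We also show that a regular distribution with
nef normal bundle never has big canonical class. As an application, we obtain
inequalities of Miyaoka type in all degrees for manifolds whose cotangent bundle
is generated by multivalued one-forms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Following a question of Carrell \cite{Car}, Hacon--Kov\'acs \cite{HK} and
Luo--Zhang \cite{LuZ} conjectured that every holomorphic one-form on a
projective manifold $X$ of general type has a zero. This had been shown by Zhang
\cite{Zh} when $K_X$ is ample, and it was proved for minimal $X$ in \cite{HK}
and for threefolds in \cite{LuZ}. Popa and Schnell \cite{PS} settled the
conjecture in a sharper form: if no nonzero element of a subspace
$V\subset H^0(X,\Omega^1_X)$ has a zero, then
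\begin{equation}\label{eq:PS}
 \dim V\leq \dim X-\kappa(X).
\end{equation}
Wei \cite{Wei} treated logarithmic forms, and Villadsen \cite{Vil} simplified
the proof. For a recent refinement and further references, see \cite{DHLW}.

These results concern single-valued forms, and so say nothing when the
(quasi-)Albanese variety is trivial. In non-abelian Hodge theory, the role of
one-forms is taken by \emph{multivalued one-forms}, that is, closed subvarieties
of the cotangent bundle that are finite and surjective over $X$. They occur as
spectral varieties of Higgs bundles and of harmonic maps to buildings. Deng and
Wang \cite{DW} use their zeros to determine the sign of Euler characteristics.

Call a surjective generically finite morphism $f:Y\to X$ of projective manifolds
a \emph{cover}. On a suitable cover, the branches of a multivalued one-form
become sections of $f^*\Omega^1_X$.

\begin{question}\label{question}
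Does \eqref{eq:PS} hold for subspaces $V\subset H^0(Y,f^*\Omega^1_X)$ whose
nonzero elements have no zeros? In particular, does every multivalued one-form
on a manifold of general type have a zero?
\end{question}

One cannot simply apply \eqref{eq:PS} to $Y$. A nowhere vanishing section of
$f^*\Omega_X^1$ may vanish at ramification points when it is regarded as a
one-form on $Y$.

We answer Question \ref{question} affirmatively. Moreover, the trivial bundle
spanned by the forms may be replaced by any bundle with nef dual. Below,
$\Delta$ is a reduced simple normal crossing divisor, possibly empty, on a
projective manifold $X$ of dimension $n$.

\begin{theorem}\label{thm:main}
Let $f:Y\to X$ be a cover, and let $G\subset f^*\Omega^1_X(\log\Delta)$ be a
subbundle of rank $k\geq1$ such that $G^*$ is nef. Then
\[
 \kappa(X,K_X+\Delta)\leq n-k .
\]
If $K_X+\Delta$ is nef, its numerical dimension is also at most $n-k$.
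\end{theorem}

Equality holds for the product of an abelian $k$-fold with a manifold of general
type.

\begin{corollary}\label{cor:zeros}
Suppose that $K_X+\Delta$ is big.
\begin{enumerate}
\item Every multivalued section of $\Omega^1_X(\log\Delta)$ meets the zero
section.
\item If $\theta:\mathcal E\to\mathcal E\otimes\Omega_X^1(\log\Delta)$ is a
Higgs bundle of positive rank, then $\theta_x(e)=0$ for some $x\in X$ and some
nonzero $e\in\mathcal E_x$.
\item If $A$ is a nef line bundle, every section of
$\Omega^1_X(\log\Delta)\otimes A$ has a zero.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:zeros} assuming Theorem \ref{thm:main}]
For (1), let $Y$ resolve a component of the multivalued section. If the
tautological section of $f^*\Omega^1_X(\log\Delta)$ had no zero, it would span a
trivial subbundle, contradicting Theorem \ref{thm:main}. For (2), apply (1) to a
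component of the spectral variety that dominates $X$. At some point the
commuting components of $\theta$ then have $0$ as a joint eigenvalue, hence a
common null vector. For (3), a nowhere vanishing section would give a subbundle
$G=A^{-1}$.
\end{proof}

When $G$ is defined on $X$ itself, we can add the determinant of $G^*$ to the
canonical class.

\begin{theorem}\label{thm:distribution}
Let $T_X(-\log\Delta)\to N$ be a surjection onto a nonzero nef vector bundle.
Then $K_X+\Delta+\det N$ is not big.
\end{theorem}

The class in Theorem \ref{thm:distribution} is the canonical class of the kernel
distribution. If this distribution is tangent to a smooth morphism $X\to S$, the
theorem says that $K_{X/S}$ is not big when $T_S$ is nef. That case belongs to
the theory of Kov\'acs \cite{Kov} and Viehweg--Zuo \cite{VZ}. Here the leaves
need not be algebraic, and the distribution need not be integrable.

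\subsection{Sketch of the proof}
A nowhere vanishing form makes its Koszul complex exact. When $K_X$ is ample,
this contradicts Akizuki--Nakano vanishing; this argument is due to Zhang and
Kov\'acs \cite{Zh,Kov}. When $K_X$ is only big, one has to resolve a
pluricanonical divisor, and the form acquires zeros. As in \cite{VZ,PS}, we keep
the original exact complex and map it to a complex of forms on the resolution.
We then apply a vanishing theorem for $\Q$-divisors directly to the target.
Nothing is pushed forward to an abelian variety or to the base of a family. For
this reason the argument survives ramified covers and nef twists.

For a subbundle $G$ of higher rank, we use the tautological form on the bundle
of lines in $G$. Restricting it to a complete intersection gives Theorem
\ref{thm:main}. For Theorem \ref{thm:distribution} we work on the whole
projective bundle, where the first $k$ twists are not positive. We remove these
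terms by passing to forms of top degree along the fibers, in the manner of Le
Potier \cite{LeP}.

\subsection{Relation with the Li--Zheng conjecture}
Li and Zheng \cite[Conjecture 4.1]{LZ} conjectured that $(-1)^n\chi(X)>0$ for a
compact K\"ahler manifold with nonpositive holomorphic bisectional curvature and
quasi-negative Ricci curvature. Such a manifold is projective, and $K_X$ is nef
and big. They proved the conjecture for $n=2$, and Li \cite{Li} proved it for
manifolds immersed in complex tori. Our method gives the following effective
statement in every degree.

\begin{theorem}\label{thm:chern}
Suppose that $\Omega_X^1(\log\Delta)$ becomes globally generated on some cover.
Then for $1\le k\le n$ and all nef divisors $H_1,\dots,H_{n-k}$,
\[
 \binom nk\,(K_X+\Delta)^k\cdot H_1\cdots H_{n-k}
 \;\leq\; n^n\, c_k\big(\Omega^1_X(\log\Delta)\big)\cdot H_1\cdots H_{n-k}.
\]
In particular, $(-1)^n\chi(X\setminus\Delta)\geq (K_X+\Delta)^n/n^n$.
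\end{theorem}

For $k=2$ and $\Delta=0$, Miyaoka's inequality \cite{Miy87} has a better
constant and a weaker hypothesis. The interest of Theorem \ref{thm:chern} is in
degrees $k\ge3$.

We do not prove the Li--Zheng conjecture in general. Its hypothesis makes
$\Omega^1_X$ nef, but even an ample bundle may have no nonzero multivalued
section \cite{FL}. What we settle completely is Question \ref{question}, for
which we know no earlier statement in print.

\subsection*{Notation and Convention}
\begin{itemize}
\item Varieties are complex and irreducible, and manifolds have positive
dimension.
\item A subbundle is a subsheaf with locally free quotient. We abbreviate
``reduced simple normal crossing'' to snc.
\item Line bundles are written additively or multiplicatively, as convenient.
\end{itemize}

\section{Preliminaries}
\subsection{Bundles of differential type}
Like Miyaoka \cite{Miy77}, we work with subsheaves of the cotangent bundle,
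because this class is stable under covers.

\begin{definition}
Let $Y$ be a projective manifold of dimension $n$. A vector bundle $F$ of rank
$n$ on $Y$ is \emph{of differential type} if there are a birational cover
$\mu:Y'\to Y$, an snc divisor $\Sigma$ on $Y'$, and an injective map of sheaves
$\mu^*F\to\Omega^1_{Y'}(\log\Sigma)$.
\end{definition}

\begin{lemma}\label{lem:pullback}
The pullback of a bundle of differential type by a cover $W\to Y$ is of
differential type.
\end{lemma}
\begin{proof}
Choose a resolution $W'$ of the dominant component of $W\times_YY'$ on which the
preimage of $\Sigma$ has snc support. Compose the given map with the pullback of
logarithmic forms. The latter is injective because $W'\to Y'$ is generically
\'etale.
\end{proof}

The same argument shows that we may always blow up $Y'$ further and enlarge
$\Sigma$.

\subsection{A vanishing theorem}
The only deep input is the following form of logarithmic Akizuki--Nakano
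vanishing, which goes back to the methods of Esnault and Viehweg \cite{EV}.

\begin{theorem}[\cite{AMPW}]\label{thm:vanishing}
Let $W$ be a projective manifold and $\Sigma$ an snc divisor on $W$. Let
$\Gamma$ be a $\Q$-divisor supported on $\Sigma$ with coefficients in $[0,1)$.
If $M$ is a line bundle such that $M-\Gamma$ is ample, then
\[
 H^q\big(W,\Omega^p_W(\log\Sigma)\otimes M^{-1}\big)=0
 \qquad\text{for } p+q<\dim W .
\]
\end{theorem}

\begin{lemma}\label{lem:big}
Let $L$ be a big line bundle on a projective manifold $Y$, and let $\Sigma_0$ be
a reduced divisor. There are a birational cover $\mu:Y'\to Y$, an snc divisor
$\Sigma\supset\mu^{-1}(\Sigma_0)$, an effective integral divisor $R$, and a
$\Q$-divisor $\Gamma$ supported on $\Sigma$ with coefficients in $[0,1)$, such
that $\mu^*L-R-\Gamma$ is ample.
\end{lemma}
\begin{proof}
By Kodaira's lemma, $L-D$ is ample for some effective $\Q$-divisor $D$. Let
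$\mu$ be a log resolution of $D+\Sigma_0$ obtained by blowing up smooth centers.
Then $\mu^*(L-D)-D'$ is ample for a suitable effective exceptional $\Q$-divisor
$D'$. Take $R$ and $\Gamma$ to be the integral and fractional parts of
$\mu^*D+D'$. Take $\Sigma$ to be the union of the exceptional locus and the
preimage of the support of $D+\Sigma_0$.
\end{proof}

\subsection{Truncations}
For a complex $C^\bullet$ of sheaves in degrees $-d,\dots,0$, let $C^{\geq-k}$
be the subcomplex formed by the terms of degree at least $-k$.

\begin{lemma}\label{lem:truncation}
If $H^{j-1}(C^{-j})=0$ for all $j>k$, then
$\bH^0(C^{\geq-k})\to\bH^0(C^\bullet)$ is injective. For $k=0$, this is the map
$H^0(C^0)\to\bH^0(C^\bullet)$.
\end{lemma}
\begin{proof}
The kernel is a quotient of $\bH^{-1}(C^\bullet/C^{\geq-k})$. This group has a
finite filtration whose graded pieces are subquotients of the groups
$H^{j-1}(C^{-j})$ with $j>k$.
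\end{proof}

\section{Koszul complexes of twisted one-forms}
We first treat a single twisted form, and then deduce Theorem \ref{thm:main}.

\subsection{The case of one form}
The next proposition allows zeros, which will be needed in Section
\ref{sec:chern}. Its twisted Koszul complex is the one used by Lipman and
Teissier \cite{LT} for the Brian\c con--Skoda theorem.

\begin{proposition}\label{prop:key}
Let $F$ be a bundle of differential type on a projective manifold $Y$ of
dimension $n$, and let $A$ be a nef line bundle. Let
$\alpha\in H^0(Y,F\otimes A)$ be a section whose zero scheme is an effective
Cartier divisor $E$, possibly zero. Then $\det F+A-nE$ is not big.
\end{proposition}

\begin{proof}
Suppose that it is big. The hypotheses and this supposition are preserved by
birational pullback. By Lemma \ref{lem:big}, we may therefore assume that there
is an injection $\iota:F\to\Omega^1_Y(\log\Sigma)$ and that, for some effective
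divisor $R$, the line bundle
\[
 M=\det F+A-nE-R
\]
has $M-\Gamma$ ample, with $\Sigma$ and $\Gamma$ as in Theorem
\ref{thm:vanishing}. For $0\le j\le n$, put
\begin{align*}
 \mathcal K^{-j}&=\textstyle\bigwedge^{n-j}F\otimes(\det F)^{-1}\otimes
   A^{-j}\otimes\cO_Y(jE),\\
 C^{-j}&=\Omega^{n-j}_Y(\log\Sigma)\otimes(\det F)^{-1}\otimes
   A^{-j}\otimes\cO_Y(nE+R).
\end{align*}
These are complexes under wedge product with $\alpha$ and with $\iota(\alpha)$,
respectively. The exterior powers of $\iota$ and the inclusions
$\cO_Y(jE)\subset\cO_Y(nE+R)$ define a morphism
$\mathcal K^\bullet\to C^\bullet$.

Let $s\in H^0(C^0)$ be the image of the section $1$ of $\mathcal K^0=\cO_Y$. It
is nonzero because $\iota$ is generically an isomorphism. The complex
$\mathcal K^\bullet$ is exact, since $\alpha$ is a nowhere vanishing section of
$F\otimes A(-E)$. Hence $s$ maps to zero in $\bH^0(C^\bullet)$.

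On the other hand,
\[
 C^{-j}=\Omega_Y^{n-j}(\log\Sigma)\otimes\big(M\otimes A^{j-1}\big)^{-1},
\]
and $M+(j-1)A-\Gamma$ is ample for $j\geq1$. As $(n-j)+(j-1)<n$, Theorem
\ref{thm:vanishing} gives $H^{j-1}(C^{-j})=0$ for all $j\geq1$. By Lemma
\ref{lem:truncation}, the map $H^0(C^0)\to\bH^0(C^\bullet)$ is injective. This
is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $F=f^*\Omega^1_X(\log\Delta)$, so that $\det F=f^*(K_X+\Delta)$. By Lemma
\ref{lem:pullback}, $F$ is of differential type.

Suppose that one of the two conclusions fails. After replacing $Y$ by a
birational cover, there is then a nef $\Q$-divisor $L$ such that $\det F-L$ is
$\Q$-linearly equivalent to an effective divisor and
\begin{equation}\label{eq:L}
 L^{n-k+1}\cdot H^{k-1}>0
\end{equation}
for an ample divisor $H$ on $Y$. Indeed, if $\kappa(\det F)\geq n-k+1$, resolve
the base locus of $|m\det F|$ for a sufficiently divisible $m$, and let $mL$ be
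the free part. If $\det F$ is nef of numerical dimension at least $n-k+1$, take
$L=\det F$.

Let $\pi:P\to Y$ be the bundle of lines in $G$, with tautological subbundle
$\cO_P(-1)\subset\pi^*G$, and let $\xi=c_1(\cO_P(1))$. Since $G^*$ is nef, $\xi$
is nef. It is also $\pi$-ample, so $\xi+\pi^*H$ is ample. Choose $a$ such that
$a(\xi+\pi^*H)$ is very ample, and let $W\subset P$ be the intersection of $k-1$
general members of this system. By Bertini's theorem, $W$ is a projective
manifold of dimension $n$. It meets every fiber $\bP^{k-1}$ of $\pi$, so
$W\to Y$ is a cover.

The classes $\pi^*L$, $\pi^*H$ and $\xi$ are nef. Expanding the product and
keeping one term, we obtain from \eqref{eq:L}
\begin{align*}
 (\pi^*L+\xi)^n\cdot W
 &=a^{k-1}(\pi^*L+\xi)^n\cdot(\xi+\pi^*H)^{k-1}\\
 &\geq a^{k-1}\,\xi^{k-1}\cdot\pi^*\big(L^{n-k+1}\cdot H^{k-1}\big)>0 .
\end{align*}
Thus $(\pi^*L+\xi)|_W$ is big, and so is $(\pi^*\det F+\xi)|_W$.

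The subbundles $\cO_P(-1)\subset\pi^*G\subset\pi^*F$ define a nowhere vanishing
section of $\pi^*F\otimes\cO_P(1)$. The bundle $\pi^*F|_W$ is of differential
type by Lemma \ref{lem:pullback}. Proposition \ref{prop:key}, with
$A=\cO_P(1)|_W$ and $E=0$, shows that $(\pi^*\det F+\xi)|_W$ is not big. This
contradiction proves the theorem. \qed

\section{Distributions with nef normal bundle}
In this section we prove Theorem \ref{thm:distribution}. Let $k$ be the rank of
$N$, put $G=N^*\subset\Omega^1_X(\log\Delta)$, and set
\[
 L=K_X+\Delta+\det N .
\]
Assume that $L$ is big. Then $k<n$, since $L$ is trivial when $k=n$. By Lemma
\ref{lem:big}, there are a birational cover $\mu:Y\to X$, an snc divisor
$\Sigma\supset\mu^{-1}(\Delta)$ and an effective divisor $R$ such that
$M=\mu^*L-R$ has $M-\Gamma$ ample, with $\Gamma$ as in Theorem
\ref{thm:vanishing}.

\subsection{The complex on the projective bundle}
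Let $p:P_X\to X$ be the bundle of lines in $G$. Let $P=Y\times_XP_X$, with
projections $\pi:P\to Y$ and $\nu:P\to P_X$. Put $d=\dim P=n+k-1$ and
$\Sigma_P=\pi^{-1}(\Sigma)$. Since $\nu$ is birational, pullback of forms is an
injection
\[
 F:=\nu^*\Omega^1_{P_X}(\log p^{-1}\Delta)\longrightarrow
 \Omega^1_P(\log\Sigma_P).
\]
The relative Euler sequence gives
$\omega_{P_X/X}=p^*\det N\otimes\cO(-k)$. Hence
\[
 \det F=\pi^*\mu^*L\otimes\cO_P(-k).
\]
The chain of subbundles
\[
 \cO(-1)\subset p^*G\subset p^*\Omega^1_X(\log\Delta)\subset
 \Omega^1_{P_X}(\log p^{-1}\Delta)
\]
gives a nowhere vanishing section $\alpha$ of $F\otimes\cO_P(1)$. Its image in
$\Omega^1_P(\log\Sigma_P)\otimes\cO_P(1)$ lies in the subbundle
$\pi^*\Omega^1_Y(\log\Sigma)\otimes\cO_P(1)$.

For $0\leq j\leq d$, put
\begin{align*}
 \mathcal K^{-j}&=\textstyle\bigwedge^{d-j}F\otimes\pi^*\mu^*L^{-1}
   \otimes\cO_P(k-j),\\
 C^{-j}&=\Omega_P^{d-j}(\log\Sigma_P)\otimes\pi^*M^{-1}\otimes\cO_P(k-j),
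\end{align*}
with differentials given by wedge product with $\alpha$. The inclusion
$\mu^*L^{-1}\subset M^{-1}$ yields a morphism
$\mathcal K^\bullet\to C^\bullet$. Again $\mathcal K^\bullet$ is exact and
$\mathcal K^0=\cO_P$. So the image $s\in H^0(C^0)$ of $1$ is nonzero, and it
maps to zero in $\bH^0(C^\bullet)$.

\begin{lemma}\label{lem:early}
The section $s$ maps to zero in $\bH^0(C^{\geq-k})$.
\end{lemma}
\begin{proof}
Let $j>k$. Since $\cO_P(1)$ is nef and $\pi$-ample, the class
\[
 \pi^*(M-\Gamma)+(j-k)\,c_1(\cO_P(1))
\]
is ample. As $\pi$ is smooth, $\Sigma_P$ is snc and $\pi^*\Gamma$ has
coefficients in $[0,1)$. Theorem \ref{thm:vanishing} on $P$ gives
$H^{j-1}(C^{-j})=0$, because $(d-j)+(j-1)<d$. Now apply Lemma
\ref{lem:truncation}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:distribution}}
Consider the exact sequence
\[
 0\to\pi^*\Omega^1_Y(\log\Sigma)\to\Omega^1_P(\log\Sigma_P)\to
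 \Omega^1_{P/Y}\to0 .
\]
Taking the part of degree $k-1$ along the fibers gives, for $0\le j\le k$,
surjections
\[
 C^{-j}\longrightarrow B^{-j}:=
 \pi^*\big(\Omega_Y^{n-j}(\log\Sigma)\otimes M^{-1}\big)
 \otimes\omega_{P/Y}\otimes\cO_P(k-j).
\]
Since $\alpha$ takes values in $\pi^*\Omega^1_Y(\log\Sigma)\otimes\cO_P(1)$,
wedge product with $\alpha$ makes $B^\bullet$ a complex, and these surjections
form a morphism $C^{\geq-k}\to B^\bullet$. It is an isomorphism in degree $0$.
By Lemma \ref{lem:early}, the map $H^0(B^0)\to\bH^0(B^\bullet)$ is therefore not
injective.

For $0<j<k$, the restriction of $B^{-j}$ to a fiber $\bP^{k-1}$ is a sum of
copies of $\cO(-j)$. Thus $R\pi_*B^{-j}=0$, and $B^{-j}$ has no cohomology. For
$j=k$, we have $R\pi_*\omega_{P/Y}=\cO_Y[1-k]$, so
\[
 H^{k-1}(P,B^{-k})=H^0\big(Y,\Omega_Y^{n-k}(\log\Sigma)\otimes M^{-1}\big).
\]
This group vanishes by Theorem \ref{thm:vanishing} on $Y$, as $n-k<n$. Hence
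$H^{j-1}(B^{-j})=0$ for every $j\geq1$, and Lemma \ref{lem:truncation} shows that
$H^0(B^0)\to\bH^0(B^\bullet)$ is injective. This contradiction shows that $L$ is
not big. \qed

\section{Multivalued one-forms and Chern classes}\label{sec:chern}
\subsection{Counting zeros}
\begin{proposition}\label{prop:volume}
Let $F$ be a bundle of differential type on a projective manifold $Y$ of
dimension $n$, and let $A$ be a nef line bundle. If some section of $F\otimes A$
has a finite, possibly empty, zero scheme, then
\[
 \vol(\det F+A)\leq n^n\,c_n(F\otimes A).
\]
\end{proposition}
\begin{proof}
Let $I$ be the ideal of the zero scheme. It is locally generated by a regular
sequence of length $n$ near each zero, and it has colength
$z=c_n(F\otimes A)$. Hence $I^{mn}$ has colength $z\binom{mn+n-1}{n}$. With
$L=\det F+A$, this gives
\[
 h^0(Y,L^m\otimes I^{mn})\geq h^0(Y,L^m)-\frac{n^nz}{n!}\,m^n+O(m^{n-1}).
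\]
Choose a birational cover $\mu:Y'\to Y$ with $I\cdot\cO_{Y'}=\cO_{Y'}(-E)$. If
$\vol(L)>n^nz$, the estimate shows that $\mu^*L-nE$ is big. Since $E$ is the
zero scheme of the pulled back section, this contradicts Proposition
\ref{prop:key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:chern}}
Choose a cover $f:Y\to X$ such that $F=f^*\Omega^1_X(\log\Delta)$ is globally
generated. Put $L=\det F$ and $m=n-k$. By the projection formula, it suffices to
prove
\begin{equation}\label{eq:chern}
 \binom nk L^k\cdot H_1\cdots H_m\leq n^n\,c_k(F)\cdot H_1\cdots H_m
\end{equation}
for nef divisors $H_i$ on $Y$. By continuity and homogeneity, we may assume that
the $H_i$ are very ample.

Choose a general pencil in each $|H_i|$, and let $\mu:Y'\to Y$ resolve the
resulting rational map $Y\dashrightarrow(\bP^1)^m$. Let $A$ be the pullback of
$\cO(1,\dots,1)$ to $Y'$; when $m=0$, it is trivial. A general fiber of
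$Y'\to(\bP^1)^m$ maps birationally onto a complete intersection of members of
the pencils. Therefore
\[
 \mu_*(A^m)=m!\,H_1\cdots H_m,\qquad A^{m+1}=0 .
\]
For every integer $t\geq0$, the bundle $\mu^*F\otimes A^t$ is globally generated
of rank $n$, so its general section has finitely many zeros. As $\mu^*L+tA$ is
nef, Proposition \ref{prop:volume} gives
\[
 (\mu^*L+tA)^n\leq n^n\sum_{i=0}^{m}t^i\,\mu^*c_{n-i}(F)\cdot A^i .
\]
Both sides are polynomials in $t$ of degree at most $m$. Dividing by $m!\,t^m$
and letting $t\to\infty$ gives \eqref{eq:chern}.

The last assertion of the theorem is the case $k=n$, together with the
logarithmic Gauss--Bonnet formula
$c_n(\Omega^1_X(\log\Delta))=(-1)^n\chi(X\setminus\Delta)$. \qed

\end{document}
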